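\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Relations between positive twists]{The monoids of quasipositive braids
and of positive Dehn twists need relations of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any presentation of the monoid of quasipositive braids on
$n\geq 3$ strands, with the positive half-twists as generators, contains
relations of every length $k\geq 2$. This answers a question of Calegari in the
negative, even if infinitely many conjugacy classes of relations are allowed.
The same holds for positive Dehn twists on every surface with boundary except
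the disc, the annulus and the pair of pants.
\end{abstract}
\maketitle

\section*{Introduction and notations}

Write $\Sigma_{g,n}$ for the compact connected oriented surface of genus $g$
with $n$ boundary circles, $\M_{g,n}$ for its mapping class group relative to
the boundary, and $\M^+_{g,n}$ for the submonoid generated by the right-handed
Dehn twists along curves which bound no disc. Similarly, let $QP_n$ be the
submonoid of the braid group $B_n$ generated by all positive half-twists. In
both settings we call these generators \emph{twists}. A word in the twists
describes a Lefschetz fibration over the disc or a piece of complex curve
\cite{Rudolph}; see \cite{EV} for a survey. We say that a presentation of one of
these monoids is \emph{bounded} if its generators are the twists and the words
in its relations have bounded length. The number of relations is not restricted.

For the groups, short relations suffice. Finite presentations of $\M_{g,n}$ by
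Dehn twists are due to Wajnryb \cite{Wajnryb} for $n\leq 1$ and to Gervais
\cite{Gervais2} in general, and \cite{Gervais1,Luo} give presentations on all the
twists with relations of a few types. In \cite[Problem 2.9]{K3}, Calegari asks
for a presentation of $B_n$ of this kind, with positive relations described by
finitely many local pictures, whose positive monoid would be $QP_n$. Guynee
\cite{Guynee} proved that finitely many conjugacy classes of relations cannot
present $QP_n$. The relations which he shows to be missing are Hurwitz relations
$tt'=(tt't^{-1})\,t$. They have length two, and they do not change the fibration
or the curve. Further relations of length two come from products of two twists
with two inequivalent factorizations \cite{DS,Orevkov}. These results leave room
for a presentation by the Hurwitz relations and finitely many other patterns,
each with infinitely many non-conjugate instances. Such a presentation would be
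bounded, and our purpose is to show that none exists.

\vskip3mm\noindent
{\bf Notation.} A \emph{positive factorization} of $\varphi$ is a sequence of
twists with product $\varphi$. A \emph{Hurwitz move} replaces two consecutive
terms $(t,t')$ of a sequence by $(tt't^{-1},t)$, or conversely. Sequences related
by such moves are \emph{equivalent}, and a \emph{class} of factorizations is an
equivalence class. Equivalent sequences generate the same subgroup.

We view $\Sigma_{0,n+1}$ as a disc with holes $1,\ldots,n$ on a line, and denote
by $d_j$ the twist around the hole $j$. Collapsing the holes to points maps
$\M_{0,n+1}$ onto the pure braid group $P_n$, with central kernel
$\langle d_1,\ldots,d_n\rangle$. As in \cite{PV}, we use the homomorphisms
$m_j,m_{jl}:\M_{0,n+1}\to\Z$ which send a twist to $1$ if its curve encloses the
hole $j$ (resp.\ both holes $j\neq l$), and to $0$ otherwise. The $m_{jl}$ are the
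linking numbers on $P_n$. A mapping class is determined by its image in $P_n$
together with the numbers $m_j$.

\vskip3mm
Our examples are built from two kinds of relations.

\vskip3mm\noindent
{\bf The necklaces:} For $k\geq2$ and elements $x_i$ $(i\in\Z/k)$ of any group,
\begin{equation}\tag{$N_k$}
\prod_{i=1}^k x_i^{-1}x_{i+1}x_i\;=\;
\prod_{i=1}^k (x_1^{-1}x_{i+1})\,x_i\,(x_1^{-1}x_{i+1})^{-1},
\end{equation}
as one sees by free cancellation. If the $x_i$ are twists, each side is a product
of $k$ twists.

\vskip3mm\noindent
{\bf The lantern:} In the disc with five holes, let $u$ and $v$ be the twists
along the round curves enclosing $\{3,4\}$ and $\{1,2,3,4\}$. The four-holed
sphere between these two curves contains curves enclosing $\{1,2\}$, $\{1,3,4\}$
and $\{2,3,4\}$ whose twists $x,y,z$ satisfy
\begin{equation}\tag{$L$}
x\,y\,z=d_1\,d_2\,u\,v .
\end{equation}

\begin{theorem}\label{bounded}
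The monoid $QP_n$ has a bounded presentation if and only if $n\leq2$. The monoid
$\M^+_{g,n}$ has a bounded presentation if and only if $\Sigma_{g,n}$ is closed,
a disc, an annulus or a pair of pants.
\end{theorem}

The negative part follows from a more precise statement.

\begin{theorem}\label{two}
Let $\Gamma$ be $B_n$ with $n\geq3$, or $\M_{g,n}$ with $g,n\geq1$, or $\M_{0,n}$
with $n\geq4$. For every $k\geq2$, there is $\varphi\in\Gamma$ such that:
\begin{enumerate}
\item[(i)] the positive factorizations of $\varphi$ all have length $k$ and form
exactly two classes, represented by the two sides of a relation $(N_k)$;
\item[(ii)] two factorizations in different classes have no twist in common;
\item[(iii)] no simultaneous conjugation carries one class to the other.
\end{enumerate}
\end{theorem}

On larger surfaces, one cannot even bound the difference between the lengths of
the two sides of the relations.

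\begin{theorem}\label{lengths}
Suppose $n\geq1$ and $g+n\geq6$, and let $E\subset\Z$ be finite and non-empty.
For every large enough integer $c$, there is $\varphi\in\M^+_{g,n}$ which has
exactly one class of positive factorizations of each length in $E+c$, and no
other positive factorization.
\end{theorem}

\begin{remark}
By (ii), any operation on a factorization of $\varphi$ which keeps one factor
stays in the same class. With (iii), this shows that the two classes remain
separate if one also allows partial conjugations, that is, conjugations of a
subword of any length by an element commuting with its product.
\end{remark}

\begin{remark}
By Wendl's theorem \cite{Wendl}, the Stein fillings of a contact manifold with a
planar open book are, up to deformation, the Lefschetz fibrations given by the
positive factorizations of the monodromy. For $E=\{0,N\}$, theorem~\ref{lengths}
thus gives an open book with page $\Sigma_{0,6}$ and exactly two Stein fillings
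up to diffeomorphism, whose Euler characteristics differ by $N$. So
substitutions of bounded length do not suffice on this page, even if one may
stabilize the open book on the way. With pages which grow with $N$, such jumps
are known from lens spaces \cite{Lisca,EMV}.
\end{remark}

We first find the factorizations of a necklace whose terms are conjugated by free
letters (section~\ref{formal}). Section~\ref{lifting} shows how to replace these
letters by group elements without creating new factorizations.
Theorem~\ref{two} is proved for the smallest groups in section~\ref{small} and in
general in section~\ref{general}, where theorem~\ref{bounded} is deduced.
Section~\ref{last} deals with theorem~\ref{lengths}.

\section{Factorizations in a free product}\label{formal}

Let $G$ be a group, $C\subset G\setminus\{1\}$ a union of conjugacy classes, and
$$\wh G=G*\langle s_1\rangle*\cdots*\langle s_\kappa\rangle ,$$
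where the $s_i$ have infinite order. A \emph{$C$-factorization} of an element of
$G$ (resp.\ $\wh G$) is a factorization into elements of $C$ (resp.\ conjugates in
$\wh G$ of elements of $C$). It is \emph{reduced} if no equivalent sequence has a
non-empty string of consecutive terms with product $1$.

A \emph{coloured word} $W$ is a sequence of letters, the $j$-th of which has a
value $g_j\in G$ and a colour $i_j\in\{1,\ldots,\kappa\}$. It represents
$$w=\prod_j s_{i_j}\,g_j\,s_{i_j}^{-1}\in\wh G .$$
Place the letters in order on a circle. A partition of the letters is
\emph{admissible} if each block has a single colour and distinct blocks have
disjoint convex hulls. The \emph{label} of a block is the ordered product of its
values. A cyclic permutation of $W$ only conjugates the labels.

The next result is a cancellation diagram argument, close to Orevkov's
description of the factorizations of a $3$-braid by deletion of letters
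\cite{Orevkov}.

\begin{proposition}\label{diagram}
To each reduced $C$-factorization of $w$ one can attach an admissible partition
and $C$-factorizations in $G$ of its labels, of the same total length. Two
factorizations with the same partition and equivalent factorizations of the
labels are equivalent.

Conversely, an admissible partition and $C$-factorizations of its labels yield a
$C$-factorization of $w$ whose terms are conjugates of the given ones.
\end{proposition}

\begin{proof}
Let $Y$ be an aspherical complex for $G$, and $\wh Y$ the wedge of $Y$ with
circles $s_1,\ldots,s_\kappa$. A factorization of length $\ell$ defines a map $f$
from a disc with $\ell$ holes to $\wh Y$, whose restriction to the outer boundary
is a fixed loop spelling $\prod s_{i_j}g_js_{i_j}^{-1}$. Since $\wh Y$ is
aspherical, classes of factorizations correspond to such maps up to homotopies
and diffeomorphisms fixing the outer boundary. We may assume that each hole is
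sent to a loop of $Y$ representing an element of $C$, and that $f$ is transverse
to the midpoints of the circles $s_i$.

The preimage of these midpoints consists of arcs and circles. A circle is sent to
a point, so it surrounds no hole, the factorization being reduced. As
$\pi_2(\wh Y)=0$, the circles can be removed by a homotopy. Each arc joins the
middle of some $s_i$ to the middle of some $s_i^{-1}$.

The arcs cut the disc into regions, each of which is mapped to $\wh Y$ cut at the
midpoints. This space deformation retracts onto $Y$. Along the boundary of a
region, a letter of colour $i$ is followed by the first half of $s_i^{-1}$, an
arc, the second half of $s_i$, and a letter of colour $i$. The two halves cancel.
Hence the regions containing letters define an admissible partition, and the
holes of such a region give a $C$-factorization of its label. The other regions
have null-homotopic boundary, and so contain no hole.

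The partition determines the endpoints of the arcs, hence the arcs up to
diffeomorphism. If two maps have the same arcs and equivalent factorizations in
each region, the equivalences can be realized relative to the boundaries of the
regions, and they fit together. This proves the first assertion.

For the converse, some block consists of consecutive letters. Write $w=w'bw''$,
where $b$ is represented by this block. Then $w=(w'bw'^{-1})\,w'w''$, the first
factor is conjugate to the label of the block, and we conclude by induction.
\end{proof}

A \emph{necklace} of $k\geq2$ \emph{beads} consists of letters $p_i,q_i,r_i$
$(i\in\Z/k)$ in the cyclic order
$$q_1\,p_2\,r_1\;\;q_2\,p_3\,r_2\;\cdots\;q_k\,p_1\,r_k ,$$
each bead $\{p_i,q_i,r_i\}$ having a colour of its own. To form a \emph{chain} of
$m\geq1$ necklaces with disjoint sets of colours, write each of them as a word
beginning with $r_k$ and ending with $p_1$, concatenate these words, and exchange
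the two adjacent letters at each of the $m-1$ junctions.

\begin{lemma}\label{chain}
A chain of $m$ necklaces has exactly $m+1$ admissible partitions
$\pi_0,\ldots,\pi_m$ in which no letter $q_i$ forms a block by itself. In $\pi_j$,
the beads of the first $j$ necklaces are divided as $\{p_i\},\{q_i,r_i\}$, and the
other beads as $\{p_i,q_i\},\{r_i\}$.
\end{lemma}

\begin{proof}
Call $p_iq_i$ the left chord and $q_ir_i$ the right chord of a bead, and say that
a chord is used if its ends lie in one block. By hypothesis, each bead uses at
least one chord. Crossing chords of different beads cannot both be used.

Within a necklace, the right chord of the bead $i$ crosses the left chord of the
bead $i+1$, and there is no other crossing. So if a bead uses its right chord,
the next one uses its right chord and not its left one. Going around, we see that
a necklace uses either exactly its right chords or exactly its left chords.

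Before the exchanges, chords of different necklaces do not cross. The exchange at
the $j$-th junction creates one crossing, between a left chord of the necklace
$j$ and a right chord of the necklace $j+1$. Thus the only remaining condition is
that a necklace using its left chords be followed by another such.
\end{proof}

\section{Lifting factorizations}\label{lifting}

Let $G$ act on a simplicial tree $T$, and write $|g|$ for the translation length
of $g$. We call the action \emph{good} if there is a hyperbolic element $a$, with
axis $A$, such that the stabilizer of $A$ is $\langle a\rangle\neq G$ and all long
enough segments of $A$ have trivial pointwise stabilizer.

The following proposition is a form of Merzlyakov's theorem \cite{Merzlyakov},
and its proof uses his idea of marking a subword which survives cancellation.
For groups acting on trees, results of this type are in \cite{CGN}. We need every
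solution to lift, so we give a full proof.

\begin{proposition}\label{lift}
Suppose that $G$ has a good action, and fix a finite set $S\subset G$ and an
integer $N$. There are $h_1,\ldots,h_\kappa\in G$ such that the retraction
$\theta:\wh G\to G$, $s_i\mapsto h_i$, has the following property. Whenever
$g_1\cdots g_Q=1$ in $G$ with $Q\leq N$, there is a map $g\mapsto\hat g$ from $G$
to $\wh G$ with
$$\theta(\hat g)=g,\quad \wh{g^{-1}}=\hat g^{-1},\quad \hat h_i=s_i,\quad
\hat c=c\ \ (c\in S),\quad \hat g_1\cdots\hat g_Q=1 .$$

If moreover the edge stabilizers are trivial and $t\in G$ satisfies $0<|t|<|a|$,
one can also require that the $h_ith_i^{-1}$ be a basis of a free subgroup.
\end{proposition}

We start with the choice of the $h_i$. Call \emph{lines} the translates of $A$.
If $A\cap gA$ is long, then $a$ agrees with one of $ga^{\pm1}g^{-1}$ on a long
segment of $A$. These two elements are then equal, and $gA=A$. So there is a
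constant $D$ such that distinct lines meet in length at most $D$.

Fix a vertex $o\in A$ and an element $b\notin\langle a\rangle$. Put $d=d(o,bo)$,
$K=2(d+D)$ and $M=6N+3$. For a large integer $R$, let
$$n_{i,l}=R\,\bigl((i-1)M+l\bigr),\qquad
h_i=b\,a^{n_{i,1}}\,b\,a^{n_{i,2}}\cdots b\,a^{n_{i,M}} .$$
For $1\leq l\leq M$, set
$$\Lambda_{i,l}=b\,a^{n_{i,1}}\cdots b\,a^{n_{i,l-1}}\,b\,A,\qquad
I_{i,l}=\Lambda_{i,l}\cap[o,h_io],$$
and orient $I_{i,l}$ from $o$ towards $h_io$.

\begin{lemma}\label{markers}
For large $R$, the length of $I_{i,l}$ differs from $n_{i,l}|a|$ by at most $K$.
A line other than $\Lambda_{i,1},\ldots,\Lambda_{i,M}$ meets $[o,h_io]$ in length
at most $K$.
\end{lemma}

\begin{proof}
The word $h_i$ gives a path from $o$ to $h_io$ made alternately of connecting
segments of length $d$ and of segments $J_l\subset\Lambda_{i,l}$ of length
$n_{i,l}|a|$. Consecutive lines are distinct since $b\notin\langle a\rangle$. When
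the path is tightened, each end of $J_l$ loses at most $d$ against a connecting
segment, then at most $D$ against $J_{l\pm1}$. So $[o,h_io]$ consists of long
subsegments $J'_l\subset J_l$, in order, each preceded by a gap of length at most
$d$. A line other than $\Lambda_{i,l}$ meets $J'_l$ in length at most $D$, and so
cannot run through it. Since a line meets $[o,h_io]$ in a connected set, both
estimates follow.
\end{proof}

We take $R$ so large that the lengths of the $I_{i,l}$ are pairwise distinct and
greater than $K$ and than $d(o,co)$ for all $c\in S$. For vertices $P,P'$, an
\emph{occurrence of level $l$} in $[P,P']$ is a triple $(g,i,l)$ such that
$$g\Lambda_{i,l}\cap[P,P']=gI_{i,l}.$$
Its \emph{interval} is $gI_{i,l}$. Its \emph{sign} is $+1$ if this interval is
oriented from $P$ to $P'$, and $-1$ otherwise.

\begin{lemma}\label{occurrences}
In a given segment, the intervals of distinct occurrences are not nested, and a
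point belongs to at most two of them. The only occurrence of level $l$ in
$[o,h_io]$ is $(1,i,l)$. There is no occurrence in $[o,co]$ for $c\in S$.
\end{lemma}

\begin{proof}
Suppose that $(g,i,l)$ and $(g',i',l')$ are occurrences in the same segment, on
the same line. They have the same interval, so $(i,l)=(i',l')$ by comparison of
lengths. Then $g^{-1}g'$ preserves $\Lambda_{i,l}$ and $I_{i,l}$. As the stabilizer
of a line is generated by a hyperbolic element, $g=g'$.

Distinct occurrences therefore lie on distinct lines. Their intervals have length
greater than $2D$ and overlap in length at most $D$, which gives the first
assertion. The others follow from lemma~\ref{markers} and the choice of $R$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{lift}]
By lemma~\ref{occurrences}, the occurrences in $[P,P']$ are finite in number and
ordered from $P$ to $P'$. Let $\Theta_l(P,P')\in\ker\theta$ be the ordered product
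of the elements
$$\bigl(g\,s_ih_i^{-1}\,g^{-1}\bigr)^{\varepsilon},$$
taken over the occurrences $(g,i,l)$ of level $l$, where $\varepsilon$ is the
sign. We have
$$\Theta_l(P',P)=\Theta_l(P,P')^{-1},\qquad
\Theta_l(gP,gP')=g\,\Theta_l(P,P')\,g^{-1}.$$
So for any $l$, the map $\hat g=\Theta_l(o,go)\,g$ satisfies the first four
identities, by lemma~\ref{occurrences}. It remains to choose $l$.

Consider a tripod with ends $P,P',P''$ and centre $Z$. Suppose that an occurrence
in one of its three sides has an interval which avoids $Z$. Its line meets the
tripod in a connected set avoiding $Z$, hence inside one leg. So it is also an
occurrence in the other side containing this leg. It follows that
\begin{equation}\label{cocycle}
\Theta_l(P,P'')=\Theta_l(P,P')\,\Theta_l(P',P'')
\end{equation}
unless $Z$ lies in the interval of an occurrence of level $l$ in one of the
sides. This excludes at most six levels.

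Put $P_j=g_1\cdots g_jo$. Since $M>6Q$, there is a level for which
\eqref{cocycle} holds for all the triples $(o,P_{j-1},P_j)$. For this level,
$\wh{g_1\cdots g_j}=\wh{g_1\cdots g_{j-1}}\;\hat g_j$ for all $j$, and so
$\hat g_1\cdots\hat g_Q=\hat 1=1$.

We turn to the last assertion. If the axis $A_t$ of $t$ met a line $gA$ in length
greater than $|t|+|a|$, then a commutator of $t^{\pm1}$ and $gag^{-1}$ would fix
an edge and be trivial. Thus $t$ would preserve $gA$ and be a power of
$gag^{-1}$, contradicting $0<|t|<|a|$.

Let $e_i$ be an edge in the middle of $I_{i,2}$. For large $R$, it lies strictly
between $I_{i,1}$ and $I_{i,3}$. Let $T_i$ be the half-tree beyond $e_i$, which
contains $h_io$ and not $o$. If $h_jo\in T_i$, then $(1,i,1)$ is an occurrence in
$[o,h_jo]$, and $j=i$. So the $T_i$ are not nested, and are therefore pairwise
disjoint.

The axis $h_iA_t$ passes at distance $d(o,A_t)$ from $h_io$. If it had a point
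outside $T_i$, it would contain all of $I_{i,3}$ but a piece of length at most
$d(o,A_t)$. For large $R$, this contradicts the bound $|t|+|a|$. Hence the
complement of $T_i$ projects to a single point of this axis, and every
non-trivial power of $h_ith_i^{-1}$ maps it into $T_i$. The ping-pong lemma ends
the proof.
\end{proof}

\begin{remark}\label{use}
Suppose that $C$ is a finite union of conjugacy classes, and fix a coloured word
$W$ and an integer $\ell$. Let $S$ contain the values of the letters and a
representative of each class in $C$, and take $N$ large. Apply the proposition to
the relations
$$\theta(w)^{-1}\prod_j u_jc_ju_j^{-1}=1\quad(c_j\in S),\qquad
g\,\theta(w)\,g^{-1}\,\theta(w)^{-1}=1,$$
with $\theta(w)$ spelled out in the $h_i^{\pm1}$ and the values of the letters.
We obtain that \emph{every $C$-factorization of $\theta(w)$ of length at most
$\ell$ is the image of a $C$-factorization of $w$}, and that \emph{every element
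commuting with $\theta(w)$ is the image of an element commuting with $w$}.
\end{remark}

\section{Proof of theorem~\ref{two} for $B_3$, $\M_{1,1}$ and $\M_{0,4}$}
\label{small}

Let $\Gamma$ be one of these groups and $G$ its quotient by its centre. We choose
a twist $\tau\in\Gamma$, with image $t\in G$, and a good action of $G$ with trivial
edge stabilizers and $0<|t|<|a|$.

\vskip2mm\noindent
a) The group $\M_{1,1}$ is $B_3$. Its twists are the conjugates of $\tau=\sigma_1$
and the boundary twist, which is central and has exponent sum $12$. Here
$G=\langle\rho\mid\rho^2\rangle*\langle\omega\mid\omega^3\rangle$ acts on its
Bass--Serre tree, and $t=\omega^{-1}\rho$. Take
$a=\rho\omega\rho\omega\rho\omega^{-1}$, so that $|t|=2$ and $|a|=6$. The
stabilizer of the axis of $a$ acts faithfully on it. It contains no reflection,
because $a$ has non-zero image in $\Z/3$ and so is not conjugate to $a^{-1}$. As
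$a$ is not a proper power, this stabilizer is $\langle a\rangle$.

\vskip2mm\noindent
b) For $\M_{0,4}$, let $\tau$ be a twist along a curve enclosing $\{1,2\}$. The
centre is generated by the four boundary twists, and $G$ is free on $t$ and a
second element $t'$. We use its Cayley tree and $a=tt'$.

\vskip2mm
Let $C$ be the conjugacy class of $t$. Consider a necklace of $k$ beads in which
$p_i$ and $r_i$ have value $t$, and $q_i$ has value $t^{-1}$. Read from $q_1$, it
represents the left side $w$ of $(N_k)$ for the elements $s_its_i^{-1}$.

\begin{lemma}\label{count}
A $C$-factorization of $w$ has length at least $k$, and those of length $k$ form
at most two classes. The centralizer of $w$ in $\wh G$ is $\langle w\rangle$.
\end{lemma}

\begin{proof}
A shortest factorization is reduced, so proposition~\ref{diagram} applies to it.
Each bead has a block with non-trivial label, and at least two such blocks if
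$q_i$ is alone. So the length is at least $k$, and in case of equality no $q_i$ is
alone. Lemma~\ref{chain} then leaves two partitions. Each has $k$ labels equal to
$t$ and $k$ labels equal to $1$, and the total length $k$ determines their
factorizations.

The word $w$ is cyclically reduced in the free product, and it contains
$s_1t^{-1}s_1^{-1}$ exactly once as a cyclic word. So $w$ is neither conjugate into
a factor nor a proper power, and it generates its centralizer.
\end{proof}

\begin{lemma}\label{intersection}
In the free group on $x_1,\ldots,x_k$, let $U$ and $V$ be the subgroups generated
by the $k$ factors on the left and on the right of $(N_k)$. Then $U\cap V$ is
generated by the common value of the two sides.
\end{lemma}

\begin{proof}
We use Stallings graphs \cite{Stallings}. The graph of $U$ has a base vertex
$\alpha$ and vertices $\alpha_i$, with an edge $x_i$ from $\alpha_i$ to $\alpha$ and
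a loop $x_{i+1}$ at $\alpha_i$. The graph of $V$ has vertices $\beta$ and
$\beta_i$, with an edge $x_i$ from $\beta$ to $\beta_i$ and a loop $x_{i-1}$ at
$\beta_i$. It is based at $\beta_1$. Both graphs are folded since $k\geq2$. Their
fibre product contains the edges
$$(\alpha,\beta_i)\xleftarrow{\ x_i\ }(\alpha_i,\beta)
\xrightarrow{\ x_{i+1}\ }(\alpha_i,\beta_{i+1})
\xrightarrow{\ x_i\ }(\alpha,\beta_{i+1})\qquad(i\in\Z/k),$$
and no other edge meets these vertices. So the component of $(\alpha,\beta_1)$ is
a circle, which spells $\prod x_i^{-1}x_{i+1}x_i$.
\end{proof}

Choose $\theta$ as in remark~\ref{use} with $\ell=k$, and such that the
$h_ith_i^{-1}$ are free. The centre of $\Gamma$ injects into its abelianization,
so a conjugate of $\tau$ is determined by its image in $G$. Let $x_i$ be the
conjugate with image $h_ith_i^{-1}$. The $x_i$ are a basis of a free subgroup of
$\Gamma$. Let $\varphi$ be the value of $(N_k)$ on them. Its image is $\theta(w)$.

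Consider a positive factorization of $\varphi$. In case a), the exponent sum
shows that it has at most $k$ non-central factors, and no other factor if it has
exactly $k$. In case b), we have $m_1=m_2=m_{12}=k$ and $m_3=0$ on $\varphi$, so it
consists of $k$ conjugates of $\tau$. In both cases its non-central factors give a
$C$-factorization of $\theta(w)$ of length at most $k$, which lifts to $w$. By
lemma~\ref{count}, it consists of exactly $k$ conjugates of $\tau$, and there are
at most two classes.

A twist which occurs in two factorizations, equivalent respectively to the two
sides of $(N_k)$, belongs to $U\cap V=\langle\varphi\rangle$. This is impossible:
in the abelianization of $\Gamma$, the class of $\tau$ has infinite order and
$[\varphi]=k[\tau]$ with $k\geq2$. This proves (i) and (ii).

Finally, an element $\psi$ which conjugates the first class to the second
commutes with $\varphi$ and satisfies $\psi U\psi^{-1}=V$. By remark~\ref{use} and
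lemma~\ref{count}, it is a power of $\varphi$ times a central element. Since
$\varphi\in U$, we get $U=V$, which contradicts lemma~\ref{intersection}. This
proves (iii).\qed

\section{Proof of theorems~\ref{bounded} and~\ref{two}}\label{general}

To pass to larger surfaces, we use a standard consequence of the fact that twists
are right-veering \cite{SW,HKM}. Let $\Sigma$ be a surface with boundary or a disc
with marked points. Let $\Sigma'$ be obtained by cutting $\Sigma$ along disjoint
properly embedded arcs which avoid the marked points. The mapping class group of
$\Sigma'$ is the subgroup of that of $\Sigma$ which fixes these arcs.

\begin{lemma}\label{arcs}
A mapping class of $\Sigma'$ has the same positive factorizations in $\Sigma$ as in
$\Sigma'$.
\end{lemma}

\begin{proof}
The arcs issuing from a given boundary point, up to isotopy fixing the endpoints,
are totally ordered from left to right, and mapping classes preserve this order.
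A positive Dehn twist moves each arc weakly to the right, and fixes it only if
its curve can be isotoped off the arc. The same then holds for a half-twist,
whose square is a Dehn twist. Hence, if a product of twists fixes an arc, so does
each factor. The supports of the factors can thus be isotoped off all the cutting
arcs.
\end{proof}

\begin{proof}[Proof of theorem~\ref{two}]
Cutting $\Sigma_{g,n}$ along a non-separating arc gives $\Sigma_{g-1,n+1}$ if both
ends lie on one boundary circle, and $\Sigma_{g,n-1}$ otherwise. So we can cut
$\Sigma_{g,n}$ down to $\Sigma'=\Sigma_{1,1}$ if $g\geq1$, and to
$\Sigma'=\Sigma_{0,4}$ if $g=0$. For $B_n$, we cut off $n-3$ discs with one marked
point each, which leaves a disc $\Sigma'$ with three. By lemma~\ref{arcs}, the
element $\varphi$ of section~\ref{small} still satisfies (i) and (ii).

The twists of any factorization of $\varphi$ do not all commute, so their supports
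fill $\Sigma'$. A mapping class which conjugates one class to the other therefore
preserves $\Sigma'$ up to isotopy. It preserves each boundary circle of $\Sigma'$,
since either there is only one or the ambient surface is planar. So it induces an
inner automorphism of the mapping class group of $\Sigma'$, and (iii) also follows
from section~\ref{small}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{bounded}]
In the cases covered by theorem~\ref{two}, take any presentation of the monoid on
the twists, and $k\geq2$. The two classes of factorizations of $\varphi$ are joined
by a sequence of applications of the relations, and some step passes from one
class to the other. By (ii), this step changes the whole word. So the
presentation contains a relation both sides of which have length $k$.

The monoids $QP_n$ for $n\leq2$ and $\M^+_{0,n}$ for $n\leq3$ are free commutative
on their twists. It remains to treat a closed surface of genus $g\geq1$. Then
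$\M^+_{g,0}=\M_{g,0}$ (see \cite{EV}), and this group is finitely presented
\cite{Wajnryb,Gervais2}. Choose a finite set $X$ of twists which generates it as a
monoid and meets each conjugacy class of twists. Take a finite monoid
presentation on $X$, then add the other twists as generators and all the Hurwitz
relations. In the resulting monoid, $X$ generates a group which maps
isomorphically onto $\M_{g,0}$. By the Hurwitz relations, the set of twists lying
in this group is stable under conjugation by $X$, so it contains all twists. We
have thus obtained a bounded presentation.
\end{proof}

\section{Proof of theorem~\ref{lengths}}\label{last}

The surface can be cut down to $\Sigma_{0,6}$, so by lemma~\ref{arcs} we may work
in the disc with five holes. A twist other than the $d_j$ is determined by its
image in $P_5$, and we denote both by the same letter.

Let $F\subset P_5$ be the point-pushing group of the point $1$, that is, the kernel
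of the map which forgets this point. Let $H\cong P_3$ be the subgroup supported in
a round disc $\Delta$ containing the points $2,3,4$, and put
$$G=F\rtimes H .$$
The group $F$ is free on loops $f_2,f_3,f_4,f_5$ around the other points. We choose
them so that $H$ commutes with $f_5$ and acts on $\langle f_2,f_3,f_4\rangle$ by
Artin's representation, which is faithful \cite{Birman}. The subgroup
$\langle f_2,f_3,f_4\rangle\rtimes H$ is $P_4$. It contains $x,y,z,u,v$, and $(L)$
becomes $xyz=uv$. Let $C$ be the union of the conjugacy classes in $G$ of these five
elements.

\begin{lemma}\label{good}
The group $G$ has a good action.
\end{lemma}

\begin{proof}
It is the HNN extension of $P_4$ with stable letter $f_5$ commuting with $H$. In
the Bass--Serre tree, the edge $gH$ goes from the vertex $gP_4$ to the vertex
$gf_5P_4$. The element $a_0=f_5f_2f_5f_3f_5f_4$ is hyperbolic, and its axis $A$
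contains the consecutive, coherently oriented edges
$$H,\qquad f_5f_2H,\qquad f_5f_2f_5f_3H,\qquad a_0H .$$
An element of $H$ fixes an edge $fH$ with $f\in F$ only if it commutes with $f$. So
an element fixing these four edges lies in $H$ and commutes with $f_2,f_3,f_4$. It
is therefore trivial. Every long segment of $A$ contains a translate of these
edges, and so has trivial pointwise stabilizer. The stabilizer of $A$ acts
faithfully on $A$ and is torsion-free, as $P_5$ is. Hence it is an infinite cyclic
group $\langle a\rangle$, different from $G$.
\end{proof}

\begin{lemma}\label{labels}
In $G$, the elements $u^{-1}$ and $vz^{-1}$ have no $C$-factorization. Each of
$1$, $u$, $v$, $z$, $xy$ has exactly one class of $C$-factorizations.
\end{lemma}

\begin{proof}
The homomorphism $(m_{12},m_{13},m_{23},m_{34})$ takes the values
$$\begin{gathered}
x\mapsto(1,0,0,0),\qquad y\mapsto(0,1,0,1),\qquad z\mapsto(0,0,1,1),\\
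u\mapsto(0,0,0,1),\qquad v\mapsto(1,1,1,1).
\end{gathered}$$
The last coordinate counts the factors which are not conjugate to $x$. It follows
that $(0,0,0,-1)$ and $(1,1,0,0)$ are not sums of these vectors, that $1,u,v,z$
have only their obvious factorization, and that a factorization of $xy$ is
equivalent to a pair $(x',y')$ of conjugates of $x$ and $y$.

The equality $x'y'=xy$ also holds in $\M_{0,6}$, since the $m_j$ agree. Cut along
an arc joining the holes $3$ and $4$ inside the curve of $u$, and along an arc
joining the hole $5$ to the outer boundary outside the curve of $v$. By
lemma~\ref{arcs}, $x'$ and $y'$ are twists of the remaining four-holed sphere. They
are conjugate there to $x$ and $y$, since their curves enclose the same holes.
Modulo its centre, the group of this surface is free on $x,y$. By Artin's theorem
\cite[Theorem 1.9]{Birman}, conjugates of the basis elements of a free group whose
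product is that of the basis form a sequence equivalent to the basis. So
$(x',y')$ is equivalent to $(x,y)$.
\end{proof}

Write $E=\{e_0<\cdots<e_m\}$. If $m=0$, a power of $d_1$ will do, so assume
$m\geq1$. We use two kinds of beads, given by the values of $(p_i,q_i,r_i)$:
$$\text{\emph{neutral beads}: }(u,\,u^{-1},\,u),\qquad
\text{\emph{lantern beads}: }(u,\,vz^{-1},\,z).$$
Up to conjugacy, a lantern bead has labels $u,v$ when it is divided as
$\{p_i\},\{q_i,r_i\}$, and labels $xy,z$ when it is divided as $\{p_i,q_i\},\{r_i\}$.
A neutral bead has labels $u,1$ in both cases.

Let $W$ be a chain of $m$ necklaces, the $j$-th of which has $e_j-e_{j-1}$ lantern
beads and at least one neutral bead. There are $\lambda=e_m-e_0$ lantern beads in
all, and the number $\nu$ of neutral beads is any integer $\geq m$.

The sum of all the linking numbers is positive on $C$, and it extends to $\wh G$ by
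$s_i\mapsto0$. So all $C$-factorizations of $w$ are reduced. Its value
$7\lambda+\nu$ on $\theta(w)$ does not depend on $\theta$, and it bounds the length
of the $C$-factorizations of $\theta(w)$. By lemma~\ref{good} and remark~\ref{use},
we can choose $\theta$ so that all of them lift to $w$.

Proposition~\ref{diagram} and lemmas~\ref{chain} and~\ref{labels} now show that
$\theta(w)$ has at most $m+1$ classes of $C$-factorizations. They also provide, for
$0\leq j\leq m$ and $\ell_j=e_j-e_0$, a factorization $\mathcal F_j$ made of
$$\lambda-\ell_j\ \text{ conjugates of each of }x,y,z,\qquad
\ell_j\ \text{ of }v,\qquad \ell_j+\nu\ \text{ of }u .$$
The $\mathcal F_j$ have distinct lengths, so they represent all the classes.

Let $\varphi\in\M_{0,6}$ be the mapping class with image $\theta(w)$ in $P_5$ and
$$m_1=m_2=2\lambda,\qquad m_3=m_4=2\lambda+\nu,\qquad m_5=0 .$$

\begin{lemma}\label{types}
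Every twist in a positive factorization of $\varphi$ is $d_1$, $d_2$ or an element
of $C$.
\end{lemma}

\begin{proof}
We have $m_5(\varphi)=0$ and $m_3(\varphi)=m_4(\varphi)=m_{34}(\varphi)$. So the
curve $\gamma$ of such a twist does not enclose the hole $5$, and it encloses both
or neither of the holes $3,4$. Unless the twist is $d_1$ or $d_2$, the curve
$\gamma$ encloses the same holes as the curve $\gamma_0$ of one of $x,y,z,u,v$.

Fill the hole $1$ with a disc. Since $\theta(w)\in G$ and $m_5(\varphi)=0$, the
image of $\varphi$ is supported in $\Delta$. Apply lemma~\ref{arcs} to an arc
joining the hole $5$ to the outer boundary outside $\Delta$: the curve $\gamma$
becomes isotopic to a curve of $\Delta$. So does $\gamma_0$, and these two curves
enclose the same holes. After applying an element of $H$, we may thus assume that
$\gamma$ and $\gamma_0$ are isotopic once the point $1$ is forgotten.

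An ambient isotopy from $\gamma$ to $\gamma_0$ carries the point $1$ to a point on
the same side of $\gamma_0$ as its original position. Dragging it back without
crossing $\gamma_0$, we obtain an element of $F$ which sends $\gamma$ to
$\gamma_0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{lengths}]
By lemma~\ref{types}, deleting the central factors $d_1,d_2$ from a positive
factorization of $\varphi$ leaves a $C$-factorization of $\theta(w)$, which is
equivalent to some $\mathcal F_j$. In $\M_{0,6}$, the product of $\mathcal F_j$ has
$$m_1=m_2=2\lambda-\ell_j,\qquad m_3=m_4=2\lambda+\nu,\qquad m_5=0 .$$
So $\mathcal F_j$ is completed to a factorization of $\varphi$ in exactly one way,
namely by $\ell_j$ copies of each of $d_1$ and $d_2$. The result has length
$$3(\lambda-\ell_j)+(2\ell_j+\nu)+2\ell_j=e_j+c,\qquad c=3\lambda+\nu-e_0 .$$
Hence $\varphi$ has one class of positive factorizations for each length in $E+c$,
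and no other. As $\nu\geq m$ is arbitrary, every large enough $c$ occurs.
\end{proof}

\end{document}
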